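\documentclass[12pt,a4paper]{amsart}
\usepackage{mathtools,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\bw}{\mathbf w}
\newcommand{\I}{\mathbf i}
\newcommand{\sEnd}{\mathcal{E}nd}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\usepackage{hyperref}

\begin{document}
\title{The Deligne--Simpson Problem via Elliptic Curves}
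\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crawley-Boevey's criterion decides, in terms of a root system, whether given conjugacy classes of invertible matrices contain an irreducible tuple with product one. Crawley-Boevey and Shaw showed that it is sufficient, and Crawley-Boevey and Hubery, and independently Shu, that it is necessary. We give a short proof of necessity, based on middle convolution and classical facts about vector bundles on an elliptic curve.
\end{abstract}
\maketitle

\section{Introduction}
Let $C_1,\dots,C_k$ be conjugacy classes in $\GL_n(\C)$. A solution of
\begin{equation}
\label{e:dsp}
A_1A_2\cdots A_k=1 \qquad (A_i\in C_i)
\end{equation}
is \emph{irreducible} if no proper non-zero subspace of $\C^n$ is preserved by all of the $A_i$. The Deligne--Simpson problem is to decide when such a solution exists; its history is surveyed in \cite{Kos04}. Crawley-Boevey \cite{CB04} proposed an answer, which is now a theorem. Here we give a simpler proof of the half that was the last to be established.

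To describe the classes, choose a \emph{weight sequence} $\bw=(w_1,\dots,w_k)$ of positive integers and numbers $\xi_{ij}\in\C^*$ such that $\prod_{j=1}^{w_i}(A_i-\xi_{ij})=0$ for $A_i\in C_i$. Put
\[ n_{ij}=\rank\,(A_i-\xi_{i1})\cdots(A_i-\xi_{ij}) \qquad (0\le j\le w_i), \]
so that $n_{i0}=n$ and $n_{iw_i}=0$. For each eigenvalue $\lambda$ of $A_i$, the differences $n_{i,j-1}-n_{ij}$ with $\xi_{ij}=\lambda$ form the partition conjugate to the one given by the sizes of the Jordan blocks. Thus these data determine $C_i$, and
\begin{equation}
\label{e:dimC}
\dim C_i=n^2-\sum_j(n_{i,j-1}-n_{ij})^2.
\end{equation}

Let $Q_\bw$ be the star-shaped quiver with central vertex $*$ and arms
\[ *\longleftarrow[i,1]\longleftarrow[i,2]\longleftarrow\cdots\longleftarrow[i,w_i-1] \qquad (1\le i\le k), \]
and let $I$ be its vertex set. The lattice $\Z^I$ has coordinate vectors $\epsilon_v$ and a symmetric bilinear form, with $(\epsilon_u,\epsilon_v)$ equal to $2$ if $u=v$, to $-1$ if $u$ and $v$ are adjacent, and to $0$ otherwise. Note that $(\beta,\beta)$ is always even. The \emph{fundamental region} consists of the non-zero $\beta\in\N^I$ with connected support and $(\beta,\epsilon_v)\le0$ for all $v$. The \emph{roots} are the vectors obtained, up to sign, from the $\epsilon_v$ and from the fundamental region by repeatedly applying the reflections $s_v(\beta)=\beta-(\beta,\epsilon_v)\epsilon_v$. A root is \emph{positive} if it lies in $\N^I$. For $\beta\in\Z^I$ we write $\beta_{i0}=\beta_*$ and $\beta_{iw_i}=0$, and set
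\[ p(\beta)=1-\tfrac12(\beta,\beta), \qquad
\xi^{[\beta]}=\prod_{i=1}^k\prod_{j=1}^{w_i}\xi_{ij}^{\beta_{i,j-1}-\beta_{ij}}. \]
Finally, $\alpha_C\in\N^I$ has component $n$ at $*$ and $n_{ij}$ at $[i,j]$.

\begin{thm}
\label{t:dsp}
Equation \eqref{e:dsp} has an irreducible solution if and only if $\alpha=\alpha_C$ is a positive root with $\xi^{[\alpha]}=1$, and
\[ p(\alpha)>p(\beta^1)+\dots+p(\beta^r) \]
whenever $\alpha=\beta^1+\dots+\beta^r$ with $r\ge2$ and each $\beta^t$ a positive root satisfying $\xi^{[\beta^t]}=1$.
\end{thm}

The `if' part is \cite[Theorem 1.1]{CBS}, and as in the earlier proofs we quote it. The `only if' part is proved in section~\ref{s:main}.

We know of three earlier proofs of necessity. Crawley-Boevey and Hubery \cite{CBH25} adapt \cite[\S\S5,7,8]{CB01} to reduce to two families of dimension vectors. They exclude these using the classification of sheaves on tubular weighted projective lines, and perpendicular categories, which lead to the additive results of \cite{CB01,CBH20}. Shu \cite{Shu} starts from the same reduction, in the form given by Schedler and Tirelli \cite{ST}. He then uses nonabelian Hodge theory, a theorem of Kostov \cite{Kos01} and the connectedness of generic character varieties. Hennecart \cite{Hen} gives a short deduction from a general result on simple objects in 2-Calabi--Yau categories, quoted as \cite[Lemma 3.3]{Hen}. That result rests on Davison's local neighbourhood theorem and on the full additive classification in \cite{CB01}, which contains additive versions of both the reduction and the two families.

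Our proof uses none of these results. Apart from textbook material, it needs Atiyah's classification of bundles on an elliptic curve and four basic properties of multiplicative preprojective algebras, the main one being middle convolution. The reduction to the two families comes from a direct argument with the quadratic form (Lemma~\ref{l:fund}), and the families are then treated together (Theorem~\ref{t:special}). A solution of \eqref{e:dsp} gives an equivariant bundle $W$ with a logarithmic connection on an elliptic curve. If a suitable stable bundle $V$ maps to $W$, then differentiation defines a linear operator on $\Hom(V,W)$ or on $\Hom(W,V)$, and any eigenvector shows that the solution is reducible. Only finitely many $W$ admit no such $V$, and they carry too few connections to account for a non-empty variety of irreducible solutions.

Several of the ideas have earlier sources. The plan of the reduction is that of \cite{CB01}, and the cases in Lemma~\ref{l:fund} are those of \cite[Theorem 8.1]{CB01}; only the proof is new. The link between tubular weights and elliptic curves goes back to Geigle and Lenzing \cite{GL}. When $V$ is a line bundle, our connections on the bundle induced from $V$ are essentially those which Etingof and Ma \cite{EM} construct from elliptic Dunkl operators. The rank one argument in Proposition~\ref{p:eigen} is modelled on the trace arguments of \cite{CBH20}, and on the proof recalled in \cite[\S2]{CBH20} of the Laffey--Guralnick theorem on commutators of rank one. General position arguments were used for the additive problem in \cite[Theorem 9.1]{CB01}, and are mentioned in \cite{CBH25} as the authors' original plan. Finally, Theorem~\ref{t:special}(a) is close to the results of \cite{Kos01} and to the computation of PI degrees in \cite{EOR}.

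\section{Elliptic curves and equivariant bundles}

The \emph{tubular} weight sequences are $(2,2,2,2)$, $(3,3,3)$, $(4,4,2)$ and $(6,3,2)$. Until the end of section~\ref{s:tub} we fix one of them, $\bw$, and write $w=w_1$. Each $w_i$ divides $w$, and $\sum_i1/w_i=k-2$. We write $\I=\sqrt{-1}$.

Let $G$ be the group of $w$-th roots of unity. It acts by multiplication on the elliptic curve $E=\C/L$, where $L=\Z[\I]$ for $w=2,4$ and $L=\Z[e^{2\pi\I/3}]$ for $w=3,6$. The quotient map $\pi\colon E\to E/G\cong\PP^1$ has branch points $a_1=\pi(0),a_2,\dots,a_k$, with ramification indices $w_1,\dots,w_k$. Let $D\subset E$ be their inverse image. There are $w/w_i$ points $x$ over $a_i$, each with stabiliser $G_x$ of order $w_i$, and in particular $G_0=G$. Translating the coordinate of $\C$ gives a local coordinate $z$ at $x$ in which $g\in G_x$ acts as multiplication by $g$.

The sheaf $\Omega$ of holomorphic 1-forms on $E$ is trivial as a line bundle. Riemann--Roch and Serre duality therefore give
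\begin{equation}
\label{e:RR}
\dim\Hom(V,W)-\dim\Hom(W,V)=\rank V\deg W-\rank W\deg V
\end{equation}
for vector bundles $V$ and $W$ on $E$. The \emph{slope} of a bundle is its degree divided by its rank.

A \emph{$G$-bundle} is a vector bundle $W$ on $E$ with a lift of the action of $G$. We write $\Hom_G$ for equivariant homomorphisms, and give $\Omega$ its natural action. We call $W$ \emph{balanced} if the fibre $W_x$ is a free $\C G_x$-module for each $x\in D$. For example, any vector bundle $V$ gives a balanced $G$-bundle $\Ind V=\bigoplus_{g\in G}g^*V$ of the same slope. It satisfies
\[ \Hom_G(\Ind V,W)\cong\Hom(V,W), \qquad \Hom_G(W,\Ind V)\cong\Hom(W,V), \]
and there are isomorphisms of $G$-bundles
\begin{equation}
\label{e:twist}
(\Ind V)\otimes\Omega\cong\Ind(V\otimes\Omega)\cong\Ind V.
\end{equation}

\begin{lem}
\label{l:euler}
If $W$ is a balanced $G$-bundle, then $\Hom_G(W,W\otimes\Omega)$ and $\End_G(W)$ have the same dimension.
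\end{lem}

\begin{proof}
Write $H^i=H^i(E,\sEnd W)$. The second space is $(H^0)^G$, and the first is dual to $(H^1)^G$. The difference of the dimensions is thus the average of $\tr(g|H^0)-\tr(g|H^1)$ over $g\in G$. For $g=1$ this number is $\deg\sEnd W=0$. For $g\neq1$, the holomorphic Lefschetz fixed point formula expresses it as a linear combination of the traces of $g$ on $\End(W_x)$ at the fixed points $x$ of $g$. These vanish, since $\End(W_x)$ is a free $\C G_x$-module.
\end{proof}

The next result is due to Atiyah \cite[Theorems 5, 7, 10 and Lemma 24]{At57b}. For the formulation in terms of stability see \cite[Appendix A]{Tu}.

\begin{thm}
\label{t:atiyah}
Let $m>0$ and $d$ be coprime integers.

(i) The determinant gives a bijection from the isomorphism classes of stable bundles on $E$ of rank $m$ and degree $d$ to $\Pic^d E$.

(ii) There are bundles $F_r$ of rank $r\ge1$, each containing $\OO_E$, such that every indecomposable bundle of slope $d/m$ is isomorphic to $V\otimes F_r$ for some $r$ and some $V$ as in (i).
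\end{thm}

We call a bundle $V$ as in (i) \emph{generic} if $g^*V\not\cong V$ for all $g\neq1$ in $G$. A non-zero map between stable bundles of the same slope is an isomorphism, so in this case $\End_G(\Ind V)=\C$. We call a $G$-bundle $W$ of slope $d/m$ \emph{special} if $\Hom(V,W)=0$ for every generic $V$ of slope $d/m$.

\begin{lem}
\label{l:finite}
Up to isomorphism there are only finitely many special $G$-bundles of given rank and slope.
\end{lem}

\begin{proof}
The bijection $E\to\Pic^dE$ sending $x$ to $\OO_E([x]+(d-1)[0])$ is $G$-equivariant, and $G$ acts freely on $E\setminus D$. Hence all but finitely many of the bundles in Theorem~\ref{t:atiyah}(i) are generic.

Let $W$ be special of slope $d/m$, and forget the action of $G$ for the moment. By \eqref{e:RR}, no indecomposable summand of $W$ has slope greater than $d/m$, so they all have slope $d/m$. Each is of the form $V\otimes F_r$, and contains $V$, so $V$ is not generic. This leaves finitely many possibilities for the underlying bundle of $W$, and so for $\Ind W$. As a $G$-bundle, $W$ is a direct summand of $\Ind W\cong W\otimes\C G$, and the Krull--Schmidt theorem finishes the proof.
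\end{proof}

\section{Connections on equivariant bundles}

By a \emph{connection} on a $G$-bundle $W$ we mean a $G$-invariant logarithmic connection $\nabla\colon W\to W\otimes\Omega(D)$. Its residue $\Res_x\nabla\in\End(W_x)$ commutes with $G_x$. Our sign convention is that $d+R\,dz/z$ has residue $R$, so that its local monodromy is $\exp(-2\pi\I R)$, and the residue formula reads
\begin{equation}
\label{e:res}
\deg W+\sum_{x\in D}\tr\Res_x\nabla=0.
\end{equation}
The horizontal sections over $E\setminus D$ descend to a local system on $\PP^1\setminus\{a_1,\dots,a_k\}$. We fix a base point $x_0\in E\setminus D$, and standard loops at $\pi(x_0)$ around $a_1,\dots,a_k$ whose product is trivial. A connection and a basis of $W_{x_0}$ then give matrices with $A_1\cdots A_k=1$, which we call the \emph{monodromy}.

Fix complex numbers $\zeta=(\zeta_{ij})$ for $1\le i\le k$ and $1\le j\le w_i$. For $x$ over $a_i$, let $c_x\in\C G_x$ be the element which acts as $w_i\zeta_{ij}-j$ in the one-dimensional representation $g\mapsto g^j$, for $1\le j\le w_i$. It depends only on $i$. If $W$ is balanced, then
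\begin{equation}
\label{e:trace}
\sum_{x\in D}\tr(c_x|W_x)=-\mu\rank W,
\end{equation}
where, using $\sum_i1/w_i=k-2$,
\begin{equation}
\label{e:mu}
\mu=\sum_{i,j}\frac{w}{w_i}\Bigl(\frac{j}{w_i}-\zeta_{ij}\Bigr)
=w(k-1)-\sum_{i,j}\frac{w}{w_i}\zeta_{ij}.
\end{equation}

The following is an instance of Weil's criterion, proved by Atiyah's method \cite{At57a}; compare \cite[Theorem 7.1]{CB04}.

\begin{lem}
\label{l:weil}
Suppose that $\mu$ is rational and that $V$ is a generic bundle of slope $\mu$. Then $S=\Ind V$ has a connection with residue $c_x$ at every $x\in D$.
\end{lem}

\begin{proof}
Logarithmic connections with these residues exist locally on $E$, and any two differ by a section of $\sEnd(S)\otimes\Omega$. The obstruction to finding a global one is therefore a class
\[ o\in H^1(E,\sEnd(S)\otimes\Omega)\cong\End(S)^*. \]
The group $G$ permutes the local connections, so $o$ is $G$-invariant. Hence $o=0$ provided that it vanishes on $\End_G(S)=\C$, that is, provided that its trace in $H^1(E,\Omega)$ is zero.

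This trace is the obstruction to finding a logarithmic connection on $\det S$ with residues $\lambda_x=\tr(c_x|S_x)$. Put $\lambda_x=0$ for $x\notin D$, and let $s$ be a non-zero meromorphic section of $\det S$. By \eqref{e:trace} the numbers $\lambda_x+\ord_xs$ sum to zero, so they are the residues of a 1-form $\omega$ with at most simple poles. Then $s\mapsto s\otimes\omega$ defines a connection on $\det S$ as required. Thus $o=0$, and averaging a global connection over $G$ makes it invariant without changing its residues.
\end{proof}

\section{The tubular and extended tubular cases}
\label{s:tub}

The quiver $Q_\bw$ is extended Dynkin. Its quadratic form is positive semidefinite, and vanishes exactly on the multiples of the radical vector $\delta$ given by $\delta_*=w$ and $\delta_{ij}=w(1-j/w_i)$. Put $\bw^+=(w+1,w_2,\dots,w_k)$. Then $Q_{\bw^+}$ has one further vertex $\infty=[1,w]$, and we extend $\delta$ to it by zero. The aim of this section is the following theorem.

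\begin{thm}
\label{t:special}
Equation \eqref{e:dsp} has no irreducible solution in either of the following cases.

(a) The weight sequence is $\bw$, we have $\alpha_C=h\delta$, and $\xi^{[\delta]}$ is a root of unity of order $m<h$.

(b) The weight sequence is $\bw^+$, we have $\alpha_C=\epsilon_\infty+h\delta$ with $h\ge2$, and $\xi^{[\delta]}=\xi^{[\epsilon_\infty]}=1$.
\end{thm}

For the rest of the section we assume that (a) or (b) holds. The $w_i$ continue to denote the components of $\bw$. In case (b) we put $m=1$, and note that $\xi_{1,w+1}=\xi_{1w}$. In both cases $n=hw>mw$.

Write $\xi_{ij}=\exp(-2\pi\I\zeta_{ij})$ with $0\le\operatorname{Re}\zeta_{ij}<1$, and use the $\zeta_{ij}$ with $j\le w_i$ to define $c_x$ and $\mu$. By \eqref{e:mu} we have $\exp(2\pi\I\mu)=\xi^{[\delta]}$, so $\mu=d/m$ for an integer $d$ coprime to $m$.

Let $W$ be a balanced $G$-bundle of rank $n$. We call a connection $\nabla$ on $W$ \emph{admissible} if
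\[ \Res_x\nabla=c_x \quad(0\neq x\in D), \qquad \Res_0\nabla=c_0+N, \]
where $N=0$ in case (a), and $N$ is nilpotent of rank one with image in $W_0^G$ in case (b). Since $N$ commutes with $G$, it is determined by its restriction to the $h$-dimensional space $W_0^G$. The possible $N$ therefore form a variety of dimension $e$, where $e=0$ in case (a) and $e=2h-2$ in case (b).

\begin{lem}
\label{l:extend}
Every solution of \eqref{e:dsp} is the monodromy of an admissible connection on a balanced $G$-bundle of rank $n$ and slope $\mu$.
\end{lem}

\begin{proof}
The solution gives a flat bundle on $\PP^1\setminus\{a_1,\dots,a_k\}$. We must extend its pullback to $E\setminus D$ across each point $x$ over $a_i$.

Let $R$ be the matrix with $\exp(-2\pi\I R)=A_i$ whose eigenvalues have real part in $[0,1)$. Since $z^{w_i}$ is a local coordinate at $a_i$, near $x$ the pullback is the trivial bundle with fibre $\C^n$ and connection $d+w_iR\,dz/z$, and $G_x$ fixes the constant sections. The matrices $A_i-\xi_{ij}$ and $R-\zeta_{ij}$ differ by an invertible factor commuting with $R$, so
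\[ K_j=\Ima\,(R-\zeta_{i1})\cdots(R-\zeta_{ij}) \]
has dimension $n_{ij}$. Choose $U_j$ with $K_{j-1}=U_j\oplus K_j$ for $1\le j<w_i$, and put $U_{w_i}=K_{w_i-1}$. Each $U_j$ has dimension $n/w_i$. We define $W$ near $x$ to be
\[ \bigoplus_{j=1}^{w_i}z^{-j}U_j\otimes\OO_E. \]
This is stable under $G_x$, so we can use $G$ to transport it to the other points over $a_i$. An element $g\in G_x$ acts on $z^{-j}U_j$ as $g^j$, so $W$ is balanced.

For $u\in U_j$ we have
\[ \nabla(z^{-j}u)=\bigl((w_i\zeta_{ij}-j)z^{-j}u+w_iz^{-j}(R-\zeta_{ij})u\bigr)\frac{dz}{z}. \]
If $j<w_i$, then $(R-\zeta_{ij})u\in U_{j+1}\oplus\dots\oplus U_{w_i}$, so the second term in the bracket is a section of $W$ vanishing at $x$. If $j=w_i$, the second term is zero unless $i=1$ and we are in case (b). There $R-\zeta_{1w}$ maps $U_w$ onto the line $K_w$ and annihilates this line, and $z^{-w}U_w$ gives the subspace $W_0^G$. Thus $\nabla$ is admissible. As $\tr N=0$, the slope of $W$ is $\mu$ by \eqref{e:res} and \eqref{e:trace}.
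\end{proof}

\begin{prop}
\label{p:eigen}
Let $W$ be a balanced $G$-bundle of rank $n$ and slope $\mu$ which is not special. Then any admissible connection $\nabla$ on $W$ has reducible monodromy.
\end{prop}

\begin{proof}
Choose a generic $V$ of slope $\mu$ with $\Hom(V,W)\neq0$. By \eqref{e:RR} also $\Hom(W,V)\neq0$. Thus $S=\Ind V$ has rank $mw<n$, and both
\[ H=\Hom_G(S,W) \quad\text{and}\quad H'=\Hom_G(W,S) \]
are non-zero. Take a connection $\nabla_S$ on $S$ as in Lemma~\ref{l:weil}, and an isomorphism of $G$-bundles $\phi\colon S\to S\otimes\Omega$ as in \eqref{e:twist}.

For $f\in H$ and $f'\in H'$ we have equivariant $\OO_E$-linear maps
\begin{align*}
\partial f&=\nabla f-(f\otimes1)\nabla_S\colon S\to W\otimes\Omega(D),\\
\partial f'&=(f'\otimes1)\nabla-\nabla_Sf'\colon W\to S\otimes\Omega(D).
\end{align*}
The fibre maps $f_x$ and $f'_x$ are $G_x$-linear, so they commute with $c_x$. Hence $\partial f$ and $\partial f'$ have no poles away from $0$, and their residues at $0$ are $Nf_0$ and $f'_0N$.

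We claim that either $Nf_0=0$ for all $f\in H$, or $f'_0N=0$ for all $f'\in H'$. In case (a) this is trivial. In case (b), the trace of $(f'\otimes1)\partial f$ is a 1-form on $E$ with no pole away from $0$, so the residue theorem gives $\tr(f'_0Nf_0)=0$. Now $f'_0Nf_0$ is a $G$-endomorphism of $S_0$ with image in $S_0^G$, and this space is one-dimensional because $m=1$. Thus $f'_0Nf_0=0$ for all $f$ and $f'$. If some $Nf_0$ is non-zero, then its image is the line $\Ima N$, and so every $f'_0N$ is zero. This proves the claim.

In the first alternative, $\partial$ is a linear map $H\to\Hom_G(S,W\otimes\Omega)$. The map $f\mapsto(f\otimes1)\phi$ is an isomorphism between the same two spaces. Taking an eigenvector, we find $0\neq f\in H$ and $t\in\C$ with $\partial f=t(f\otimes1)\phi$. This says that $f$ is horizontal for the connections $\nabla_S+t\phi$ and $\nabla$. In the second alternative we find in the same way $0\neq f'\in H'$ with $\partial f'=t\phi f'$, and then $f'$ is horizontal for $\nabla$ and $\nabla_S+t\phi$.

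So the local system of $(W,\nabla)$ on $\PP^1\setminus\{a_1,\dots,a_k\}$ has a non-zero map from or to a local system of smaller rank, and is therefore reducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:special}]
Suppose that the variety $Z$ of irreducible solutions is non-empty. It is open in a fibre of the product map $\prod_iC_i\to\SL_n(\C)$. By \eqref{e:dimC},
\[ \sum_i\dim C_i=kn^2-\sum_i\frac{n^2}{w_i}+e=2n^2+e, \]
where $e$ arises in case (b) because one term $h^2$ is replaced by $(h-1)^2+1$. Thus
\[ \dim Z\ge n^2+e+1. \]

By Lemma~\ref{l:extend}, Proposition~\ref{p:eigen} and Lemma~\ref{l:finite}, every point of $Z$ is the monodromy of an admissible connection on one of finitely many balanced $G$-bundles $W$. For such a $W$, the connections form a finite dimensional affine space. Let $Y$ be the variety of pairs consisting of an admissible connection on $W$ and a basis of $W_{x_0}$. Two admissible connections with the same $N$ differ by an element of $\Hom_G(W,W\otimes\Omega)$, so Lemma~\ref{l:euler} gives
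\[ \dim Y\le n^2+e+\dim\End_G(W)=n^2+e+\dim\Aut_G(W). \]
The group $\Aut_G(W)$ acts on $Y$, and does so freely, since a horizontal automorphism is determined by its value at $x_0$. The monodromy is a holomorphic map $\rho\colon Y\to\GL_n(\C)^k$ which is constant on orbits. By taking successive singular loci we can partition $Y$ into finitely many smooth invariant subvarieties, and on each of them the derivative of $\rho$ has rank at most $n^2+e$.

Finitely many such maps cannot cover $Z$. Indeed, choose $n^2+e+1$ matrix entries which are algebraically independent on some component of $Z$, and let $\kappa\colon\GL_n(\C)^k\to\C^{n^2+e+1}$ be the map they define. Then $\kappa(Z)$ contains a non-empty open set, whereas each $\kappa\rho(Y)$ has measure zero by Sard's theorem. This is a contradiction.
\end{proof}

\section{The fundamental region}

In this section $Q$ is any star-shaped quiver, with empty arms discarded. Vectors are ordered componentwise. We use the standard fact that if a connected graph has a radical vector with all components positive, then it is extended Dynkin, see \cite[Chapter 4]{Kac}. The star-shaped graphs of this kind are given by the four tubular weight sequences. For them, $\delta_v=1$ exactly when $v$ is the end of an arm with $w_i=w$.

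The \emph{steps} of a vector $\alpha$ along the $i$-th arm are the differences $r_{ij}=\alpha_{i,j-1}-\alpha_{ij}$, the last one being the value of $\alpha$ at the end of the arm. They sum to $\alpha_*$, and
\begin{equation}
\label{e:steps}
(\alpha,\epsilon_{ij})=r_{i,j+1}-r_{ij}.
\end{equation}
Suppose that $\alpha$ lies in the fundamental region and has support $Q$. Then the steps along each arm are non-increasing and positive. In particular, $\alpha$ can take the value $1$ only at the ends of arms.

\begin{lem}
\label{l:fund}
Let $\alpha$ lie in the fundamental region and have support $Q$. Suppose that $\alpha=\beta+\gamma$ with $\beta,\gamma\in\N^I$ non-zero and $(\beta,\gamma)\ge-1$. Then, after renumbering the arms, one of the following holds for some tubular $\bw$.

(a) $Q=Q_\bw$, and $\beta$ and $\gamma$ are multiples of $\delta$.

(b) $Q=Q_{\bw^+}$, we have $\alpha=\epsilon_\infty+h\delta$ with $h\ge2$, and one of $\beta,\gamma$ is equal to $\delta$.
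\end{lem}

\begin{proof}
Choose $\eta$ minimal subject to $0<\eta<\alpha$ and $(\eta,\alpha-\eta)\ge-1$, and put $\theta=\alpha-\eta$.

We first show that $\eta\le\theta$. Let $\nu$ be the componentwise minimum of $\eta$ and $\theta$. If $\nu=0$, then their supports are disjoint and are joined by an edge, say between $u$ and $v$. This gives $(\eta,\theta)\le-\alpha_u\alpha_v\le-2$, which is false. Thus $\nu>0$. As $\eta-\nu$ and $\theta-\nu$ are non-negative with disjoint supports,
\[ (\nu,\alpha-\nu)=(\eta,\theta)-(\eta-\nu,\theta-\nu)\ge-1, \]
so $\nu=\eta$ by minimality.

Next we show that $(\eta,\epsilon_v)\le0$ for all $v$. If $(\eta,\epsilon_v)>0$, then $\eta_v>0$ and
\[ (\eta-\epsilon_v,\theta+\epsilon_v)=(\eta,\theta)+2(\eta,\epsilon_v)-2-(\alpha,\epsilon_v)\ge-1. \]
Minimality forces $\eta=\epsilon_v$, but then $(\eta,\theta)=(\alpha,\epsilon_v)-2\le-2$.

It follows that
\begin{equation}
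\label{e:sum}
0\le-(\eta,\eta)=\sum_v\eta_v\,|(\eta,\epsilon_v)|\le\sum_v\theta_v\,|(\eta,\epsilon_v)|=-(\eta,\theta)\le1.
\end{equation}
Being even, $(\eta,\eta)$ is zero, so $(\eta,\epsilon_v)=0$ for all $v$ in the support $Q'$ of $\eta$. Each component of $Q'$ is therefore extended Dynkin, and so contains the vertex $*$. Hence $Q'=Q_\bw$ for a tubular $\bw$, and $\eta$ is a multiple of $\delta$.

Suppose that $Q'=Q$. Since $\sum_v\delta_v(\alpha,\epsilon_v)=(\alpha,\delta)=0$, each $(\alpha,\epsilon_v)$ is zero, and $\alpha$ is a multiple of $\delta$. Then $(\beta,\beta)=-(\beta,\gamma)\le1$, so $(\beta,\beta)=0$ and (a) holds.

Now suppose that $Q'\neq Q$. A vertex $v$ outside $Q'$ which is adjacent to a vertex $u$ of $Q'$ contributes $\alpha_v\eta_u$ to the second sum in \eqref{e:sum}. So there is just one such vertex, say $\infty$, and $\alpha_\infty=\delta_u=1$. It follows that $\infty$ is the end of an arm of $Q$, and that $u$ is the end of an arm of $Q'$ of weight $w$. Numbering this arm first, we have $Q=Q_{\bw^+}$.

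Now $\sum_v\delta_v(\alpha,\epsilon_v)=(\alpha,\delta)=-1$. Hence there is a unique vertex $u'$ of $Q'$ with $(\alpha,\epsilon_{u'})\neq0$, and it has $(\alpha,\epsilon_{u'})=-1$ and $\delta_{u'}=1$. If $u'\neq u$, then $u'$ lies on another arm. By \eqref{e:steps}, the first arm then has $w$ equal steps followed by the step $1$, so $\alpha_*\equiv1$ modulo $w$. A third arm has $w_i$ equal steps, so $w_i$ divides $\alpha_*$. This is impossible, as $w_i>1$ divides $w$. Thus $u'=u$, so $\alpha-\epsilon_\infty$ is a radical vector for $Q'$. Hence $\alpha=\epsilon_\infty+h\delta$, where $h=\alpha_u>\alpha_\infty=1$.

Finally, one of $\beta,\gamma$ vanishes at $\infty$, say $\beta$. Then
\[ 1\ge-(\beta,\gamma)=(\beta,\beta)-(\beta,\alpha)=(\beta,\beta)+\beta_u. \]
As $(\beta,\beta)$ is even and non-negative, it is zero. So $\beta$ is a multiple of $\delta$ with $\beta_u\le1$, and (b) holds.
\end{proof}

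\section{Multiplicative preprojective algebras}
\label{s:main}

Let $Q$ be a star-shaped quiver and $q\in(\C^*)^I$, and write $q^\beta=\prod_vq_v^{\beta_v}$. The double of $Q$ has a reverse arrow $a^*$ for each arrow $a$ of $Q$, and we put $a^{**}=a$. A module for the multiplicative preprojective algebra $\Lambda^q(Q)$ of \cite{CBS} is a representation $M$ of the double, here always finite dimensional, such that each $1+M_aM_{a^*}$ is invertible and
\[ \prod_{a\text{ with head }v}(1+M_aM_{a^*})^{\pm1}=q_v1 \qquad(v\in I). \]
The product is taken in a fixed order, with exponent $+1$ for the arrows of $Q$ and $-1$ for the others. Thus if $q_v=1$ there is a module of dimension vector $\epsilon_v$. Also, the modules supported on a full subquiver are just the modules for the algebra of that subquiver.

The four facts we need are Lemma 1.5, Theorem 1.6, Theorem 1.7 and Lemma 8.3 of \cite{CBS}.

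\begin{thm}[Crawley-Boevey and Shaw]
\label{t:cbs}
(i) If $\Lambda^q(Q)$ has a module of dimension vector $\alpha$, then $q^\alpha=1$.

(ii) If $M$ and $M'$ are modules of dimension vectors $\alpha$ and $\alpha'$, then
\[ \dim\Hom(M,M')+\dim\Hom(M',M)\ge(\alpha,\alpha'). \]

(iii) Suppose that $q_v\neq1$, and define $q'$ by $(q')^\beta=q^{s_v(\beta)}$ for all $\beta$. There is an equivalence from $\Lambda^q(Q)$-modules to $\Lambda^{q'}(Q)$-modules which acts as $s_v$ on dimension vectors.

(iv) Given conjugacy classes as in the introduction, define $q$ by $q^\beta=1/\xi^{[\beta]}$ for all $\beta$. Then \eqref{e:dsp} has an irreducible solution if and only if $\Lambda^q(Q_\bw)$ has a simple module of dimension vector $\alpha_C$.
\end{thm}

Let $R_q$ be the set of positive roots $\beta$ with $q^\beta=1$. Let $\Sigma_q$ be the set of $\alpha\in R_q$ such that $p(\alpha)>\sum_tp(\beta^t)$ whenever $\alpha=\beta^1+\dots+\beta^r$ with $r\ge2$ and all $\beta^t\in R_q$. The next result is stated for arbitrary quivers in \cite[Theorem 7.5]{CBH25}. We prove it for star-shaped quivers, which is the case that Theorem~\ref{t:dsp} requires.

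\begin{thm}
\label{t:simple}
Let $Q$ be star-shaped. The dimension vector $\alpha$ of any simple $\Lambda^q(Q)$-module $M$ belongs to $\Sigma_q$.
\end{thm}

\begin{proof}
We use induction on $\sum_v\alpha_v$, for all $q$ at once. We have $q^\alpha=1$ by Theorem~\ref{t:cbs}(i), so the result is clear if $\alpha$ is a coordinate vector. Assume that it is not.

Suppose first that $(\alpha,\epsilon_v)>0$ for some $v$. If $q_v=1$, then Theorem~\ref{t:cbs}(ii) gives a non-zero map between $M$ and the module of dimension vector $\epsilon_v$, which is impossible as $M$ is simple. Thus $q_v\neq1$, and by Theorem~\ref{t:cbs}(iii) and induction we have $s_v(\alpha)\in\Sigma_{q'}$. The reflection $s_v$ preserves $p$ and permutes the positive roots other than $\epsilon_v$, and $\epsilon_v$ lies in neither $R_q$ nor $R_{q'}$. Hence $s_v$ maps $R_{q'}$ bijectively to $R_q$, and so $\alpha\in\Sigma_q$.

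Now suppose that $(\alpha,\epsilon_v)\le0$ for all $v$. The support of $\alpha$ is connected since $M$ is simple. So $\alpha$ lies in the fundamental region, and hence in $R_q$. If $\alpha\notin\Sigma_q$, we can write $\alpha=\beta^1+\dots+\beta^r$ with $r\ge2$, all $\beta^t\in R_q$ and $p(\alpha)\le\sum_tp(\beta^t)$. Then
\[ \sum_t(\beta^t,\alpha-\beta^t)=2-2r+2\Bigl(\sum_tp(\beta^t)-p(\alpha)\Bigr)>-2r. \]
Thus for some $t$ the vectors $\beta=\beta^t$ and $\gamma=\alpha-\beta^t$ satisfy $(\beta,\gamma)\ge-1$, as well as $q^\beta=q^\gamma=1$.

Since $(\alpha,\alpha)\le0$, the support of $\alpha$ is not of type $A$. It is therefore star-shaped with centre $*$, and we may replace $Q$ by it. Choose $\xi$ such that $q$ is given as in Theorem~\ref{t:cbs}(iv). The steps of $\alpha$ along each arm are positive and non-increasing. Hence, by the description of Jordan blocks in the introduction, there are conjugacy classes with this $\xi$ and with $\alpha_C=\alpha$. For these classes \eqref{e:dsp} has an irreducible solution. This remains true if the arms are renumbered, because $AB=B(B^{-1}AB)$.

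We now apply Lemma~\ref{l:fund}. In case (a) we have $\alpha=h\delta$ and $\beta=l\delta$ with $0<l<h$, so $\xi^{[\delta]}$ is a root of unity of order less than $h$. In case (b) we have $q^\delta=1$, and then $q^\alpha=1$ gives $q_\infty=1$. Both cases contradict Theorem~\ref{t:special}.
\end{proof}

Together, Theorems~\ref{t:cbs}(iv) and \ref{t:simple} give the necessity of the condition in Theorem~\ref{t:dsp}.

\end{document}
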